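\documentclass[1p]{elsarticle}
\usepackage{amsmath,amssymb}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf{1}}
\begin{document}
\begin{frontmatter}
\title{Long range correlations, nuclear profiles and the edge of the percolating cluster}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We derive the large system behavior of the forward-backward correlation strength $b$ from the cluster rule of string percolation, for a smooth transverse profile of size $R$. If the string density is everywhere below the percolation threshold, $b$ stays away from 1. If the density is high enough, we prove that $1-b$ falls at least as fast as $R^{-1/7}$, up to logarithms. A mean density of 1.2 suffices for head-on collisions of hard spheres. Thus $b$ is not a function of the density alone, as it is in earlier treatments. The effect comes from the edge of the percolating cluster. We prove that it is absent for a flat, noncritical profile and for local string fusion.
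\end{abstract}
\end{frontmatter}

\section{Introduction}

The correlation between the multiplicities $n_F$ and $n_B$ in two rapidity windows separated by a gap is measured by
\begin{equation}
b=\frac{\av{n_Fn_B}-\av{n_F}\av{n_B}}{\av{n_F^2}-\av{n_F}^2}.
\end{equation}
In central Au-Au collisions $b$ is large and nearly independent of the gap \cite{star}. String models attribute this to fluctuations of the effective number $N$ of color sources, and give
\begin{equation}
b=\frac{1}{1+d/\omega},\qquad \omega=\frac{\Var N}{\av N},\qquad K=\frac{\av N}{\omega}.
\label{b}
\end{equation}
Here $d$ is a constant and $1/K$ is the normalized variance of $N$.

Working in string percolation \cite{abfp,bmp}, Pajares \cite{paj} used
\begin{equation}
\omega=(1-e^{-\eta})^{3/2},
\label{old}
\end{equation}
where $\eta$ is the string density, to argue that $b$ and $K$ behave as in the Color Glass Condensate (CGC). Then $b$ saturates at $1/(1+d)$ and $K$ is proportional to the transverse area. Eq.~(\ref{old}) is a parametrization, chosen to join two expected limits \cite{dp}.

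Braun, Kolevatov, Pajares and Vechernin \cite{bkpv} simulated the model with 25 and 50 strings on average. They found that $b$ depends only on $\eta$ and has no feature at the threshold $\eta_c$. They also found little dependence on the profile, or on whether color is summed over whole clusters or locally. Analytic results exist for a version with independent cells, where $\omega\simeq1/(4\sqrt\eta)$ at high density \cite{bkpv,vk}. Fluctuations of cluster sizes have been invoked at intermediate density, and were expected to disappear once one large cluster forms \cite{bd}. Later work has studied how the profile changes the mean color suppression \cite{rp}; see \cite{rev} for a review.

We treat the cluster model itself, with no lattice or mean field approximation, and show that scaling in $\eta$ fails in large systems. The density in a collision falls to zero at the periphery. A percolating center is therefore surrounded by a critical layer, as in gradient percolation \cite{srg,nolin}. The large clusters in this layer are more dilute than the central one. When one of them joins it, $N$ rises in proportion to the size of the cluster that joins. We prove that these events make $\omega$ grow as a power of the system size, so that $b\to1$.

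\section{The string percolation model with a profile}

Strings are discs in the transverse plane. We choose units in which their area is $S_1=\pi r_0^2=1$. Their centers form a Poisson process of density
\begin{equation}
\eta(x)=h(x/R),
\end{equation}
so the number of strings $N_s$ is Poisson distributed, as in \cite{bkpv}. The profile $h$ is continuous, integrable, log-concave, and continuously differentiable where positive. Its maximum is $\eta_0=h(0)>0$. This class includes Gaussians and the product of the thickness functions of two overlapping hard spheres at any impact parameter.

A cluster of $n_i$ strings covering an area $S_i$ emits like $\sqrt{n_iS_i}$ single strings \cite{bmp,paj}. Hence
\begin{equation}
N=\sum_{\text{clusters }i}\sqrt{n_iS_i}.
\label{N}
\end{equation}
All strings span both windows. For a given configuration, $n_F$ and $n_B$ are independent, each with mean $\mu N$ and variance $\sigma^2N$. This gives (\ref{b}) exactly, with $d=\sigma^2/\mu^2$. In the alternative rule of local fusion, (\ref{N}) is replaced by $\int\sqrt{k(x)}\,dx$, where $k(x)$ is the number of strings covering $x$.

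We take $R$ large at fixed $h$. The letters $c,C$ denote positive constants, independent of $R$, which may change from line to line. Since $N$ lies between the covered area and $N_s$, we have $cR^2\le\av N\le CR^2$. By the Cauchy--Schwarz inequality,
\begin{equation}
\sum_i\sqrt{n_iS_i}\le\Big(\sum_in_i\sum_iS_i\Big)^{1/2},
\label{cs}
\end{equation}
so removing strings never increases $N$.

Let $g(u)=u/(1-e^{-u})=1/F(u)^2$, where $F$ is the usual color suppression factor. When $\eta_0>\eta_c$, let $\bar g$ be the area average of $g(\eta(x))$ over the region $\eta(x)>\eta_c$. We prove three statements.

\medskip\noindent
{\bf (A)} If $\eta_0>\eta_c$ and $\bar g>1+\eta_c$, then
\begin{equation}
\omega\ge\frac{c\,R^{1/7}}{(\ln R)^C},\qquad
1-b\le\frac{C(\ln R)^C}{R^{1/7}},\qquad
K\le CR^{13/7}(\ln R)^C.
\label{main}
\end{equation}

\noindent
{\bf (B)} If $\eta_0<\eta_c$, then $\omega\le C$, so $b\le1-c$. The same holds for a flat profile on a square of side $R$, at any density other than $\eta_c$.

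\medskip\noindent
{\bf (C)} With local fusion, $\omega\le1$ and $b\le1/(1+d)$ for every profile, density and size.
\medskip

For a head-on collision of hard spheres, $h(x)=\eta_0(1-|x|^2)$ in the unit disc. The values of $h$ are uniformly distributed by area and $g$ is convex, so $\bar g\ge g((\eta_0+\eta_c)/2)$. We have $\eta_c\simeq1.1281$ \cite{mm} and $g(1.764)\simeq2.1288$. Thus (A) applies for $\eta_0\ge2.4$, that is, when the mean density over the overlap area $S_A$ satisfies
\begin{equation}
\av{N_s}S_1/S_A=\eta_0/2\ge1.2 .
\end{equation}
The proofs do not use the numerical value of $\eta_c$. Sections 3 to 5 prove (A), and Section 6 proves (B) and (C).

\section{String percolation near the threshold}

A path is called occupied if it is covered by strings, and vacant if it avoids them. At uniform density $u$, let $\theta_u(r)$ be the probability that an occupied path joins the origin to distance $r$. We put $\theta=\theta_{\eta_c}$. We use the following published results.

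\begin{itemize}
\item[(P1)] Increasing functions of the configuration are positively correlated (FKG). The probability that two increasing events occur on disjoint sets of strings is at most the product of their probabilities (BK) \cite{mr}.
\item[(P2)] At $\eta_c$, a rectangle of fixed shape and size $r\ge1$ has an occupied crossing with probability between $c$ and $1-c$ \cite[Theorem 1.1]{att}.
\item[(P3)] A positive lower bound on the probability of a vacant crossing of a $3r\times r$ rectangle the short way gives one for the long way, independently of $r$ and $u$. This follows from \cite[Theorem 1]{kst}, applied to the wholly vacant edges of a square lattice whose mesh tends to zero.
\item[(P4)] For $u<\eta_c$, the diameter of the cluster of a string has an exponential tail. For $0<u-\eta_c\le1$, $\theta_u(\infty)\ge c(u-\eta_c)$ \cite{z,drt}.
\item[(P5)] For $u>\eta_c$, the strings centered in a square of side $r$ form two distinct clusters of diameter above $r/10$ with probability at most $Ce^{-cr}$ \cite{pp}.
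\item[(P6)] If $D_yN$ is the change in $N$ on adding a string at $y$, then $\Var N\le\int\av{(D_yN)^2}\,\eta(y)\,dy$ \cite[Theorem 18.7]{lp}.
\end{itemize}
By monotonicity, lower bounds for occupied paths remain valid wherever the density is at least $u$. Those for vacant paths remain valid wherever it is at most $u$.

We first define a correlation length. Let $q_u(r)$ be the probability that a $3r\times r$ rectangle has no long occupied crossing, or equivalently has a short vacant one. By (P2) we can fix $0<q_0\le1/100$ with $q_{\eta_c}(r)\ge2q_0$ for all $r\ge1$. Let $L(u)$ be the least integer $r\ge3$ with $q_u(r)\le q_0$. It is nonincreasing in $u$.

Below this length there are vacant circuits. By (P3) and FKG, an annulus with radii $r$ and $(1+\varepsilon)r$, where $C_\varepsilon\le r\le L(u)$, contains a vacant circuit around its center with probability at least $c_\varepsilon>0$. Independent annuli then give $\theta_u(\infty)\le CL(u)^{-c}$. With (P4),
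\begin{equation}
L(u)\le C(u-\eta_c)^{-C}\qquad(0<u-\eta_c\le1).
\label{Lup}
\end{equation}

Above this length occupied crossings are very likely. A $9r\times3r$ rectangle contains two independent $9r\times r$ strips, and seven crossings at scale $r$ suffice to cross each strip. So $q_u(3r)\le49q_u(r)^2$. Iterating from $L(u)$, we find for rectangles of any fixed shape and size $r\ge L(u)$
\begin{equation}
P(\text{no occupied crossing})\le C\exp\big(-c\sqrt{r/L(u)}\big).
\label{cross}
\end{equation}

We need two further estimates:
\begin{align}
\theta(r')&\ge c\,(r/r')^{1/2}\,\theta(r) &&(1\le r\le r'),\label{arm}\\
L(u)^2\,\theta(L(u))&\ge c\,(u-\eta_c)^{-2} &&(u>\eta_c).\label{ent}
\end{align}
The first follows from the argument of van den Berg and Kesten \cite{bk}. We may assume $r\ge10$. A chain of strings crossing a $4r'\times r'$ rectangle can be cut at the middle line into two disjoint chains. Both start from the same disc of radius $r/2$, one of $Cr'/r$ placed along that line, and both reach distance $r'$ from its center. By (P2) and BK, such a disc is joined to distance $r'$ with probability at least $c(r/r')^{1/2}$. Using FKG, add a path from its center to distance $r$ and an occupied circuit between radii $r/2$ and $r$. This gives (\ref{arm}).

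For the second we use the entropy method of Dewan and Muirhead \cite{dm}. Put $L=L(u)$ and divide the plane into unit cells. We decide whether a $3L\times L$ rectangle is crossed by revealing cells one at a time, following the clusters that touch its left side. A cell at distance $r\ge1$ from that side is revealed only if a bounded neighborhood of it is joined to the side. At $\eta_c$ this has probability at most $C\theta(r)$, by FKG. So by (\ref{arm}) the mean number of revealed cells is at most $CL^2\theta(L)$.

The relative entropy of one cell at density $\eta_c$ with respect to density $u$ is $\eta_c\ln(\eta_c/u)+u-\eta_c\le C(u-\eta_c)^2$. By the chain rule, that of the whole exploration is at most $CL^2\theta(L)(u-\eta_c)^2$. The two crossing probabilities differ by at least $q_0$, so Pinsker's inequality bounds this entropy below by $2q_0^2$. This proves (\ref{ent}).

We can now define the width of the critical layer. Put
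\begin{equation}
\ell=(\ln R)^4,\qquad u_r=\eta_c+\ell r/R,
\end{equation}
and let $W$ be the largest integer with $W<L(u_W)$. Then $L(u_{W+1})\le W+1$, and (\ref{Lup}) gives $W\le R^{1-c}$. By (\ref{arm}), $r^2\theta(r)\le CW^2\theta(W)$ for $1\le r\le W+1$. Using this in (\ref{ent}) at $u=u_{W+1}$, and also (\ref{arm}) at $r=1$, we obtain
\begin{equation}
W^4\theta(W)\ge cR^2/\ell^2,\qquad W\theta(W)^2\ge c .
\label{W}
\end{equation}
In particular $W\to\infty$.

\section{The central cluster}

We now assume the hypotheses of (A). On $\{\eta\ge\eta_c/2\}$ we have $|\nabla\eta|\le C/R$. By log-concavity, $|\nabla\eta|\ge c/R$ near the curve $\eta=\eta_c$. So for $u<u'$ near $\eta_c$, the area of $\{u\le\eta\le u'\}$ is of order $R^2(u'-u)$. We call the convex set $O=\{\eta\ge(\eta_0+\eta_c)/2\}$ the core. We write $x\leftrightarrow A$ if an occupied path joins $x$ to the closed set $A$, and put $p(x)=P(x\leftrightarrow O)$.

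\subsection{The number of strings covering a connected point}

Let $m=\av{k(x)}$. For any profile and any $A$,
\begin{equation}
g(m)\le\av{\,k(x)\mid x\leftrightarrow A\,}\le1+m .
\label{cover}
\end{equation}
To see this, fix all strings that do not cover $x$. Call a string covering $x$ useful if it meets $A$, or is joined to $A$ through the fixed strings. Then $x\leftrightarrow A$ exactly when a useful string is present: in any chain from $x$ to $A$, the last string that covers $x$ is useful.

The useful strings and the other strings covering $x$ have independent Poisson numbers, with means $a$ and $m-a$ for some $a\in[0,m]$. Given that a useful string is present, the mean of $k(x)$ is
\[
m-a+g(a)=m+\frac{a}{e^a-1}.
\]
This decreases from $1+m$ to $g(m)$ as $a$ goes from 0 to $m$. Averaging over the fixed strings proves (\ref{cover}).

The lower bound will show that the central cluster is dense. The upper bound will show that its edge is dilute.

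\subsection{The density of the central cluster}

Fix $\lambda$ with $1+\eta_c<\lambda<\bar g$. Call a configuration regular if exactly one cluster $G$ of diameter above $6\ell$ meets $O$, and
\begin{equation}
n_G\ge\lambda S_G .
\label{dense}
\end{equation}
We show that a configuration is regular with probability at least $1-1/R$.

Take a small fixed $\delta>0$, and let $\Omega=\{\eta\ge\eta_c+\delta\}\supset O$. Consider the cells of a square lattice of side $\ell$ that meet $\Omega$. The eight neighbors of each cell form four $3\ell\times\ell$ rectangles. By (\ref{cross}) at $u=\eta_c+\delta/2$, all these rectangles have long occupied crossings, except with probability $CR^2e^{-c\sqrt\ell}$.

The crossings surround each cell, and those of adjacent cells intersect. They therefore belong to one cluster $G$. A point $x\in\Omega$ lies in $G$ exactly when it is joined to distance $3\ell$. This proves the uniqueness statement. Let $I(x)$ be the indicator that $x$ is joined to distance $3\ell$.

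By (P4), no string centered in $\{\eta<\eta_c-\delta\}$ is joined to distance $\ell$, except with probability $CR^2e^{-c\ell}$. The part of $G$ outside $\Omega$ then has area at most $C\delta R^2$, with $C$ independent of $\delta$. Since $n_G=\int_Gk$,
\begin{equation}
n_G-\lambda S_G\ge J-C\delta R^2,\qquad J=\int_\Omega(k(x)-\lambda)I(x)\,dx .
\label{J}
\end{equation}

Within distance $3\ell+1$ of $x\in\Omega$, the strings can be coupled to a process of uniform density $u=\eta(x)$ so that the two differ with probability $O(\ell^3/R)$. Define $u_*$ by $g(u_*)=\lambda$. Then $u_*>\eta_c$, because $g(\eta_c)<1+\eta_c$. Both $g(u)$ and $\theta_u$ increase with $u$, so (\ref{cover}) gives, uniformly in $x$,
\[
\av{(k-\lambda)I}\ge(g(u)-\lambda)\,\theta_u(3\ell)-o(1)\ge(g(u)-\lambda)\,\theta_{u_*}(3\ell)-o(1).
\]
Now $\theta_{u_*}(\infty)>0$ and $\bar g>\lambda$. Hence $\av J\ge cR^2$, with $c$ independent of $\delta$ when $\delta$ is small. We fix $\delta$ so that the last term in the first inequality of (\ref{J}) is at most $\av J/2$ in size.

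The integrand of $J$ has bounded variance and is independent at separations above $7\ell$. So $\Var J\le C\ell^2R^2$. By Chebyshev's inequality, $J\ge\av J/2$ except with probability $C\ell^2/R^2$. This proves the claim.

\subsection{Connection of the critical layer to the core}

Consider the layer $C_1W/R\le\eta(x)-\eta_c\le2C_1W/R$. The constant $C_1$ is chosen so that $\eta\ge\eta_c$ within distance $3W$ of it. Its area is of order $RW$. We show that in this layer
\begin{equation}
p(x)\ge c\,\theta(W)\,\ell^{-C}.
\label{p}
\end{equation}

Take a circular sector with apex $x$, radius $|x|$ and axis through the origin. Its opening is fixed, and small enough that its arc lies in $O$. By log-concavity, at distance $r$ from $x$ in the sector the density is at least $\eta_c+cr/R$.

Work in the sector of half this opening. For each $r=2^{-j}|x|\ge2W$, $j\ge0$, require a radial occupied crossing from distance $r/4$ to $r$, and a transverse one between distances $r/2$ and $r$. Each requirement follows from a bounded number of rectangle crossings of size of order $r$.

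For $r\ge C\ell W$ the density exceeds $u_{W+1}$. By (\ref{cross}), the requirements at all these scales hold with probability $1-o(1)$. There remain $O(\ln\ell)$ scales, and each has probability at least $c$ by (P2).

Finally, require a path from $x$ to distance $2W$ and an occupied circuit around $x$ between radii $W$ and $2W$. By (\ref{arm}) and (P2), this has probability at least $c\theta(W)$. Together these paths join $x$ to $O$, and FKG gives (\ref{p}).

\section{The edge and long range correlations}

Let $Z=\{z:|\eta(z)-\eta_c|\le\ell W/(2R)\}$, and let $\varepsilon\in(0,1)$ be a constant to be fixed below. For $z\in Z$, let $V_z$ be the event that a vacant circuit surrounds $z$ between radii $W$ and $(1+\varepsilon)W$. The density there is below $u_W$, and $W<L(u_W)$. So $P(V_z)\ge c_\varepsilon$. Define
\begin{equation}
\Delta(z)=\av N-\av{N\mid V_z}.
\end{equation}
The covariance of $N$ with the indicator of $V_z$ is $-P(V_z)\Delta(z)$. For $z$ on a square lattice of side $5W$ the events $V_z$ are independent, so Bessel's inequality gives $\Var N\ge\sum_zP(V_z)\Delta(z)^2$. Averaging over translations of the lattice,
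\begin{equation}
\Var N\ge\frac{c_\varepsilon}{25W^2}\int_Z\Delta(z)^2\,dz .
\label{bessel}
\end{equation}

We next bound $\Delta(z)$ from below. The event $V_z$ is decreasing and depends only on strings that meet the annulus. By FKG and Strassen's theorem \cite{str}, an unconditioned configuration $X$ can be coupled to a configuration $X^-$ conditioned on $V_z$, so that $X^-$ is obtained by removing some of those strings. Then $\Delta(z)=\av{N(X)-N(X^-)}$, and the difference is never negative.

Suppose $X$ is regular, and choose a vacant circuit of $X^-$ in the annulus. Among the surviving strings of $G$, let $n$ lie inside the circuit and cover an area $s$. Let $n'$ lie outside and cover an area $s'$. Then $n+n'\le n_G$ and $s+s'\le S_G$. With $t=\sqrt{n_G/S_G}\ge\sqrt\lambda$,
\[
\sqrt{n_GS_G}=\tfrac12(n_G/t+tS_G)\ge\tfrac12(n/t+ts)+\sqrt{n's'}.
\]
Apply (\ref{cs}) separately to the inner part of $G$, its outer part, and each other cluster of $X$. This gives
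\begin{equation}
N(X)-N(X^-)\ge\sqrt{n_GS_G}-\sqrt{ns}-\sqrt{n's'}\ge\frac{(t\sqrt s-\sqrt n)^2}{2t}.
\label{gain}
\end{equation}

Fix $1+\eta_c<\lambda_2<\lambda_1<\lambda$. The right side of (\ref{gain}) is at least $c(\lambda_1s-n)$. This is trivial if $n\ge\lambda_1s$, and otherwise the right side is at least $s(\sqrt\lambda-\sqrt{\lambda_1})^2/(2\sqrt\lambda)$. Because this bound is linear, we need only the means of $n$ and $s$.

Within distance $2W$ of $z$, a point of a regular $X$ lies in $G$ exactly when it is joined to $O$. Strings covering a point within $W-2$ of $z$ survive and lie inside the circuit. All strings inside the circuit lie within $(1+\varepsilon)W$ of $z$. Hence $\lambda_1s-n\ge Y$, where
\[
Y=\lambda_1\int_{|x-z|<W-2}\one(x\leftrightarrow O)\,dx-\int_{|x-z|<(1+\varepsilon)W}k(x)\one(x\leftrightarrow O)\,dx
\]
depends on $X$ alone. We always have $Y\le CW^2$, so irregular configurations contribute at most $CW^2/R$ to $\av Y$. Near $Z$ the mean of $k$ tends to $\eta_c$, so (\ref{cover}) gives $\av{k(x)\one(x\leftrightarrow O)}\le\lambda_2p(x)$. Therefore
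\begin{equation}
C\Delta(z)\ge(\lambda_1-\lambda_2)\int_{|x-z|<W-2}p(x)\,dx-\lambda_2\int_{A_z}p(x)\,dx-\frac{CW^2}{R}.
\label{delta}
\end{equation}
Here $A_z$ is the ring $W-2\le|x-z|<(1+\varepsilon)W$, whose area is at most $C\varepsilon W^2$ for large $R$.

To control the ring term we average over $z$ with a slowly varying weight. Put $\psi(z)=\exp(-R|\eta(z)-\eta_c|/W)$ on $Z$, and $\psi=0$ elsewhere. The bounds on $\nabla\eta$ give $\int\psi^2\le\int\psi\le CRW$ and
\[
\psi(z)\le C\psi(x)+Ce^{-\ell/2}\qquad\text{for all }|x-z|\le2W .
\]
Multiply (\ref{delta}) by $\psi(z)$, integrate, and exchange the order of integration. The last inequality, used in both directions, yields
\begin{equation}
\int\psi\Delta\ge(c-C\varepsilon)W^2\int\psi p-CW^3-CW^2R^2e^{-\ell/2},
\end{equation}
with $c,C$ independent of $\varepsilon$. We fix $\varepsilon$ so that $C\varepsilon\le c/2$.

In the layer where (\ref{p}) holds, $\psi\ge e^{-2C_1}$. So $\int\psi p\ge cRW\theta(W)\ell^{-C}$. Since $\theta(W)\ge cR^{-1/2}$ by (\ref{W}), both error terms are negligible, and $\int\psi\Delta\ge cRW^3\theta(W)\ell^{-C}$. The Cauchy--Schwarz inequality and (\ref{bessel}) now give
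\begin{equation}
\Var N\ge c\,\frac RW\,\big[W^2\theta(W)\big]^2\,\ell^{-C}.
\label{var}
\end{equation}
This has a simple reading. The edge consists of $R/W$ independent pieces, and each can attach a cluster of about $W^2\theta(W)$ strings to the center.

Finally, by (\ref{W}),
\begin{equation}
W^3\theta(W)^2=\big[W^4\theta(W)\big]^{4/7}\big[W\theta(W)^2\big]^{5/7}\ge c\,(R/\ell)^{8/7}.
\end{equation}
Thus $\Var N\ge cR^{15/7}\ell^{-C}$. Since $\av N\le CR^2$, this proves (\ref{main}) and statement (A).

\section{Low density, flat profiles and local fusion}

If the density is at most $\eta_0<\eta_c$, then $D_yN$ lies between 0 and the number of strings in the cluster of the added string. By (P4) at density $\eta_0$, this number has a bounded second moment. So (P6) gives $\Var N\le CR^2$.

Now take a flat density above $\eta_c$ on a square. If the added string is isolated, $D_yN=1$. Otherwise, among the clusters it touches, let the one of largest diameter have $n$ strings and area $S$. Let the others have $j-1$ strings in all. Since $n\ge S$, concavity gives
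\begin{equation}
0\le D_yN\le\sqrt{(n+j)(S+j)}-\sqrt{nS}\le j\sqrt{n/S}.
\label{flat}
\end{equation}

Suppose that two of these clusters have diameter above a large $r$. Take a subsquare of side $r/4$ containing all points of the domain within $r/8$ of $y$. Its strings form two distinct clusters of diameter above $r/10$. By (P5) this has probability at most $Ce^{-cr}$. So all moments of $j$ are bounded, uniformly in $y$ and $R$.

For $n/S$, use a lattice of side 2. A cluster of area $S$ has a maximal disjoint family of at most $S$ strings, so its centers occupy $a\le CS$ cells. These cells are connected, counting diagonal neighbors, and one of them contains $y$ or adjoins its cell. There are at most $C^a$ such sets of cells. Each holds more than $va$ centers with probability at most $e^{(C-v)a}$. Summing over $a$ shows that $n/S$ has an exponential tail. By (\ref{flat}), $\av{(D_yN)^2}\le C$, and (P6) completes the proof of (B).

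With local fusion, $D_yN$ is the integral of $\sqrt{k+1}-\sqrt k\le(k+1)^{-1/2}$ over the added disc, which has unit area. The number $k(x)$ is Poisson distributed with mean $m(x)$. So (P6) and the Cauchy--Schwarz inequality give
\begin{equation}
\Var N\le\int m(x)\Big\langle\frac1{k(x)+1}\Big\rangle dx=\int\big(1-e^{-m(x)}\big)\,dx\le\av N .
\end{equation}
This proves (C).

\section{Comparison with the Color Glass Condensate}

In the CGC, $b=1/(1+c\alpha_s^2)$ \cite{amp} and the negative binomial parameter is proportional to $Q_s^2R^2$ \cite{glm}. At fixed saturation momentum $Q_s$, $b$ is then independent of $R$ and the variance grows as the area. Eq.~(\ref{old}) has the same two properties, and they enter the correspondence proposed in \cite{paj,dp}.

By (B) and (C), the variance grows no faster than the area for local fusion or for a flat noncritical profile. By (A), it grows faster for the cluster rule with a dense nuclear profile. There $b$ exceeds the ceiling $1/(1+d)$ at large $R$, and $K/R^2\to0$. The two fusion rules, which were almost indistinguishable in small systems \cite{bkpv}, thus have different limits. A broad distribution of the number of strings is not needed for this, since independent strings have $\omega=1$ in the same ensemble.

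The exponent $1/7$ uses no scaling hypothesis. Suppose in addition that discs have the usual two dimensional exponents, $L(u)=(u-\eta_c)^{-4/3+o(1)}$ and $\theta(r)=r^{-5/48+o(1)}$. These are theorems on the triangular lattice \cite{sw}, but an assumption here. Then $W=R^{4/7+o(1)}$, the known width of a gradient percolation front \cite{srg,nolin}, and (\ref{var}) gives
\begin{equation}
1-b\le R^{-25/42+o(1)},\qquad K\le R^{59/42+o(1)} .
\end{equation}
We expect these exponents to be exact, but have not proved matching bounds.

The case $\eta_0\ge\eta_c$ without the condition $\bar g>1+\eta_c$ remains open. For head-on hard spheres it lies within the range of mean densities from 0.56 to 1.2. Statement (A) is also asymptotic, and we have not evaluated its constants. It therefore does not contradict the simulations of \cite{bkpv}, and it does not fix the size of the effect in a gold or lead nucleus. It does show that, for the cluster rule, results for a few tens of strings cannot be carried to arbitrarily large systems by scaling in $\eta$.

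\begin{thebibliography}{99}
\bibitem{star} B.I. Abelev et al. (STAR), Phys. Rev. Lett. 103 (2009) 172301.
\bibitem{abfp} N. Armesto, M.A. Braun, E.G. Ferreiro, C. Pajares, Phys. Rev. Lett. 77 (1996) 3736.
\bibitem{bmp} M.A. Braun, F. del Moral, C. Pajares, Phys. Rev. C 65 (2002) 024907.
\bibitem{paj} C. Pajares, Long range correlations, event simulation and parton percolation, arXiv:1007.3610.
\bibitem{dp} J. Dias de Deus, C. Pajares, String percolation and the Glasma, arXiv:1011.1099.
\bibitem{bkpv} M.A. Braun, R.S. Kolevatov, C. Pajares, V.V. Vechernin, Eur. Phys. J. C 32 (2004) 535, hep-ph/0307056.
\bibitem{vk} V.V. Vechernin, R.S. Kolevatov, hep-ph/0304295 and hep-ph/0305136.
\bibitem{bd} P. Brogueira, J. Dias de Deus, hep-ph/0506081.
\bibitem{rp} J.E. Ram\'{\i}rez, C. Pajares, arXiv:2004.10067.
\bibitem{rev} M.A. Braun et al., Phys. Rept. 599 (2015) 1, arXiv:1501.01524.
\bibitem{srg} B. Sapoval, M. Rosso, J.F. Gouyet, J. Physique Lett. 46 (1985) 149.
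\bibitem{nolin} P. Nolin, Ann. Probab. 36 (2008) 1748.
\bibitem{mm} S. Mertens, C. Moore, Phys. Rev. E 86 (2012) 061109.
\bibitem{mr} R. Meester, R. Roy, Continuum Percolation, Cambridge University Press, 1996, Chapter 2.
\bibitem{att} D. Ahlberg, V. Tassion, A. Teixeira, Probab. Theory Relat. Fields 172 (2018) 525, arXiv:1605.05926.
\bibitem{kst} L. K\"ohler-Schindler, V. Tassion, Duke Math. J. 172 (2023) 809, arXiv:2011.04618.
\bibitem{z} S. Ziesche, Ann. Inst. H. Poincar\'e Probab. Statist. 54 (2018) 866.
\bibitem{drt} H. Duminil-Copin, A. Raoufi, V. Tassion, Ann. H. Lebesgue 3 (2020) 677.
\bibitem{pp} M.D. Penrose, A. Pisztora, Adv. Appl. Probab. 28 (1996) 29; M.D. Penrose, Random Geometric Graphs, Oxford University Press, 2003, Chapter 10.
\bibitem{lp} G. Last, M.D. Penrose, Lectures on the Poisson Process, Cambridge University Press, 2017.
\bibitem{bk} J. van den Berg, H. Kesten, J. Appl. Probab. 22 (1985) 556.
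\bibitem{dm} V. Dewan, S. Muirhead, Upper bounds on the one-arm exponent for dependent percolation models, arXiv:2102.12123.
\bibitem{str} V. Strassen, Ann. Math. Statist. 36 (1965) 423.
\bibitem{amp} N. Armesto, L. McLerran, C. Pajares, Nucl. Phys. A 781 (2007) 201.
\bibitem{glm} F. Gelis, T. Lappi, L. McLerran, Nucl. Phys. A 828 (2009) 149.
\bibitem{sw} S. Smirnov, W. Werner, Math. Res. Lett. 8 (2001) 729; G.F. Lawler, O. Schramm, W. Werner, Electron. J. Probab. 7 (2002), paper 2.
\end{thebibliography}
\end{document}
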